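\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=30mm,outer=30mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Sharp stability threshold and nonlinear stability of traveling waves\\ in a free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Hele-Shaw/Keller-Segel model of a crawling cell introduced by Berlyand and Rybalko. We first give a necessary and sufficient condition for nonlinear stability of a resting circular cell, valid for all parameters and for perturbations without symmetry. Next we prove that the traveling waves that emerge at the threshold are nonlinearly stable, up to shifts, if and only if their myosin mass increases with speed. This includes the instability conjectured by Berlyand and Rybalko. We also determine the direction of the bifurcation: for every adhesion and surface tension it is supercritical above an explicit stiffness and subcritical below it.
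\end{abstract}

\section{Introduction}

A keratocyte on a flat substrate is usually either at rest or gliding with constant shape and speed. Recho, Putelat and Truskinovsky \cite{RPT} showed in a 1D model that myosin contraction alone can produce the transition between these states. Berlyand and Rybalko \cite{BR} proposed a 2D version, in which a Keller-Segel system holds in a domain moving by a Hele-Shaw law with surface tension. Resting cells are disks with constant myosin density, and gliding cells are traveling waves.

The main theorem of \cite{BR} (Theorem 6.1 there) gives sufficient conditions for nonlinear stability of a disk of radius $R$ and density $m_0$. Besides a stiffness condition and a condition on the first angular harmonic, it requires that $m_0$ be smaller than the adhesion coefficient $\zeta$ and that $m_0R^2\le 9.32\ldots$, a Neumann eigenvalue of the unit disk. The perturbations must have an axis of symmetry and preserve the mass. Under a transversality hypothesis, \cite{BR} also constructs a branch of slow traveling waves. It conjectures that they are nonlinearly unstable when their mass $M(V)$ decreases with the speed $V$.

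Later work in 2D concerns the linearization and the shape of the branch. Rybalko and Berlyand \cite{RB}, see also \cite{SRB}, showed under restrictions on the parameters that linear stability of slow waves is decided by one small eigenvalue, which they expressed through $M(V)$. The sign of $M''(0)$ was computed numerically in \cite{SRB}. Berlyand, Krupchytskyi and Laux \cite{BKL} derived a formula for the curvature of the branch when the diffusion is nonlinear. Evaluating it numerically, they found subcritical bifurcations, and they note that with linear diffusion only supercritical ones have been observed. Berlyand, Safsten and Truskinovsky \cite{BST} proved nonlinear stability of slow waves for a 1D cell of fixed length. Nonlinear stability in 2D has been announced in lectures by Berlyand, but we know of no written proof.

Our objective is to describe the onset of motion in the nonlinear 2D problem for all values of the parameters. We prove three results.
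\begin{itemize}
\item A disk of mass $M$ is stable if a dimensionless stiffness $\sigma$ is positive and $M<\pi\mu_c(\zeta R^2)$, where $\mu_c$ is defined by a Bessel equation. It is unstable if $\sigma\le0$ or $M>\pi\mu_c(\zeta R^2)$. The case of equality is also characterized (Theorem \ref{thm:steady}).
\item At every critical disk with $\sigma>0$ traveling waves bifurcate; transversality is automatic. They are nonlinearly stable if and only if $M'(V)>0$. When they are stable, every small perturbation of a nearby unstable disk converges to a traveling wave, apart from a set of codimension two (Theorem \ref{thm:waves}).
\item There is an explicit $\sigma_*\in(0,\infty)$ such that $M''(0)$ has the sign of $\sigma-\sigma_*$ (Theorem \ref{thm:bif}). Hence stable and unstable waves both occur with linear diffusion.
\end{itemize}
These results are local. We do not treat fast waves or large perturbations, and at the single value $\sigma=\sigma_*$ we do not compute the sign of $M'(V)$.

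There are three difficulties. The first is to fix the domain while keeping the Neumann condition for myosin. We use a conformal map, as in the classical Hele-Shaw problem \cite{GV}. Although it changes the interior equations, it preserves that condition, commutes with rotations, and leads to an analytic time-one map. The second is to show that the first harmonic always loses stability before the others. For this we sharpen the energy identity of \cite{BR} by a comparison of Bessel quotients. The third is the sign of $M''(0)$. It involves a combination of quartic Bessel integrals that nearly cancel, and we estimate it by convexity arguments.

Section \ref{sec:model} recalls the model and Section \ref{sec:disk} transfers it to a fixed disk. Section \ref{sec:lin} contains the linear analysis, Section \ref{sec:bif} the bifurcation, and Section \ref{sec:nonlin} the nonlinear stability theorems. The inequality that fixes the direction of the bifurcation is proved in the Appendix.

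\section{The model}\label{sec:model}

The cell occupies a domain $\Omega(t)\subset\R^2$. The myosin density $m$ and the velocity potential $\phi$ satisfy
\begin{gather}
\Delta\phi+m=\zeta\phi,\qquad \partial_tm=\Delta m-\dv(m\nabla\phi)\quad\text{in }\Omega(t),\label{eq:bulk}\\
\zeta\phi=p(|\Omega(t)|)-\gamma\kappa,\qquad V_\nu=\partial_\nu\phi,\qquad \partial_\nu m=0\quad\text{on }\partial\Omega(t).\label{eq:bc}
\end{gather}
Here $\kappa$ is the curvature, $V_\nu$ is the normal velocity, $p(|\Omega|)=p_{\rm h}-k_{\rm e}|\Omega|$, and $\zeta,\gamma,k_{\rm e}>0$. This is the system of \cite{BR} with $p/\zeta$ added to the potential. The mass $M=\int_{\Omega(t)}m$ is conserved.

By a steady state we mean a disk of radius $R$ with constant density $m_0=p(\pi R^2)-\gamma/R>0$. Its mass is $M_{\rm ss}(R)=\pi R^2m_0$. Put
\begin{equation}\label{eq:sigma}
\mu=m_0R^2,\qquad \sigma=-RM_{\rm ss}'(R)/\pi=2\pi k_{\rm e}R^4-2m_0R^2-\gamma R .
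\end{equation}
The stiffness assumptions of \cite{BR} imply $\sigma>0$. Since $M_{\rm ss}(R)/R$ is concave, $\log M_{\rm ss}$ is strictly concave. So $\sigma=0$ holds only at the steady state of largest mass.

Dividing lengths by $R$ and time by $R^2$, and multiplying $m$ by $R^2$, we reduce to $R=1$. This preserves $M,\mu,\sigma$ and replaces $\zeta,\gamma$ by $\zeta R^2,\gamma R$. Unless $R$ is displayed, we use this normalization. All positive values of $\zeta,\gamma,\mu,\sigma$ occur for suitable $p_{\rm h},k_{\rm e}$.

Let $B$ be the unit disk, $S=\partial B$, and let $\la\cdot\ra$ denote the mean over $B$. In polar coordinates $(r,\varphi)$ write $\Delta_k=\partial_r^2+r^{-1}\partial_r-k^2r^{-2}$. Let $j_{k,l}$ be the positive zeros of $J_k$. For $s>-j_{k,1}^2$ set
\[
w_k(r)=\frac{I_k(\sqrt s\,r)}{I_k(\sqrt s)},\qquad
\Sigma_k(s)=\frac{I_{k+1}(\sqrt s)}{\sqrt s\,I_k(\sqrt s)}=\sum_{l\ge1}\frac2{s+j_{k,l}^2}.
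\]
These functions are analytic in $s$, and $w_k>0$ on $(0,1]$. The number $\Sigma_k(s)$ decreases in both $s$ and $k$. We use the classical relations \cite{Wa}
\begin{equation}\label{eq:bessel}
\Delta_kw_k=sw_k,\quad w_k'(1)=k+s\Sigma_k,\quad \int_0^1r^{k+1}w_k\,dr=\Sigma_k,\quad \frac1{\Sigma_k}=2k+2+s\Sigma_{k+1}.
\end{equation}
The number $\lambda_0=j_{1,1}^2=14.681\ldots$ is the first Dirichlet eigenvalue of $-\Delta_1$ and the first positive Neumann eigenvalue of $-\Delta_0$. The first Neumann eigenvalues of $-\Delta_1$ and $-\Delta_2$ are $\lambda_1=3.3899\ldots$ and $\lambda_2=9.3283\ldots$.

The function $\mu\mapsto\mu\Sigma_1(\zeta-\mu)$ increases from $0$ to $\infty$ on $(0,\zeta+\lambda_0)$. We define $\mu_c(\zeta)$ as the unique root in this interval of
\begin{equation}\label{eq:muc}
\mu\,\Sigma_1(\zeta-\mu)=1 .
\end{equation}

\begin{rem}
The left side of \eqref{eq:muc} is the quantity $\phi_1'(R)$ of \cite{BR}. The function $\mu_c$ is increasing, with $\mu_c(0+)=\lambda_1$, $\mu_c(4)=4$ and $\mu_c\sim\sqrt\zeta$ as $\zeta\to\infty$. Thus the restrictions $\mu<\zeta$ and $\mu\le\lambda_2$ of \cite{BR} exclude the threshold both for weak and for strong adhesion.
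\end{rem}

\section{Reduction to a fixed disk}\label{sec:disk}

Fix a steady state with $R=1$ and mass $M_0=\pi\mu$. For a real function $\rho$ on $S$, let $\mathcal S\rho$ be the holomorphic function in $B$ that is real at $0$ and has real part $\rho$ on $S$. We write $\Omega=\Psi(B)$, where
\begin{equation}\label{eq:Psi}
\Psi(z)=X_c+z(1+\mathcal S\rho(z))=X_c+a_1z+a_3z^3+\cdots
\end{equation}
and $\rho$ is orthogonal to $e^{\pm i\varphi}$. The point $X_c\in\mathbb C$ is the position of the cell. If $\|\rho\|_{H^3}$ is small, then $\Psi$ is univalent. Every domain $\{r<1+\varrho(\varphi)\}$ with $\|\varrho\|_{H^4}$ small, as in \cite{BR}, has this form with small $X_c$ and $\|\rho\|_{H^3}$. Indeed, $|\Psi|-1-\varrho(\arg\Psi)$ is a $C^1$ function of $(X_c,\rho,\varrho)$ with values in $H^3(S)$. Its derivative in $(X_c,\rho)$ at zero is the isomorphism $\re(X_c\bar z)+\rho$, so the implicit function theorem applies.

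Put $J=|\Psi'|^2$, and keep the letters $m,\phi$ for $m\circ\Psi$, $\phi\circ\Psi$. Then
\begin{equation}\label{eq:ell}
\Delta\phi=J(\zeta\phi-m)\ \text{ in }B,\qquad
\zeta\phi=p\Bigl(\int_BJ\Bigr)-\frac{\gamma}{|\Psi'|}\re\Bigl(1+\frac{z\Psi''}{\Psi'}\Bigr)\ \text{ on }S .
\end{equation}
Write $\partial_t\Psi=\Psi'W$ with $W$ holomorphic. The kinematic condition says that $\re(W/z)=v:=J^{-1}\partial_r\phi$ on $S$. Let $\mathcal Sv=v_0+v_1z+\cdots$. The only solution that keeps $\Psi'(0)$ real and $\Psi''(0)=0$ is
\[
W=z\,\mathcal Sv+\beta-\bar\beta z^2,\qquad\text{where}\quad a_1\bar\beta-3a_3\beta=a_1v_1 .
\]
Viewing $W$ also as a vector field, we obtain
\begin{equation}\label{eq:evol}
\begin{gathered}
\dot X_c=a_1\beta,\qquad \partial_t\rho=\re\frac{\Psi'W-a_1\beta}{z}\quad\text{on }S,\\
\partial_tm=W\cdot\nabla m+J^{-1}\dv(\nabla m-m\nabla\phi)\ \text{ in }B,\qquad \partial_rm=0\ \text{ on }S.
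\end{gathered}
\end{equation}
We treat the mass as a parameter by writing $m=n+(M-\int_BnJ)/\int_BJ$ with $\la n\ra=0$. The equation for $n$ is the mean-free part of the equation for $m$. Nothing is lost in this way. If the equation for $m$ holds up to an added constant $c(t)$, then $\partial_tJ=\dv(JW)$ gives $0=\frac d{dt}\int_BmJ=c(t)\int_BJ$.

For $U=(n,\rho)$ the problem now has the form
\begin{equation}\label{eq:abs}
\dot U=\mathcal F(U,M),\qquad \dot X_c=\mathcal V(U,M).
\end{equation}
It commutes with rotations and reflections. An equilibrium of the first equation is a traveling wave with velocity $\mathcal V$, possibly zero. We use the spaces
\[
\X_0=L^2(B)\times H^{3/2}(S),\qquad \X=H^1(B)\times H^3(S),\qquad \X_1=H^2_N(B)\times H^{9/2}(S),
\]
always with the constraints $\la n\ra=0$ and $\rho\perp e^{\pm i\varphi}$. The subscript $N$ indicates the Neumann condition. The trace space of $\mathbb E=H^1(0,1;\X_0)\cap L^2(0,1;\X_1)$ is $\X$, and $\mathbb E\subset C([0,1];\X)$.

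Let $\mathcal L$ multiply the mean $\rho_0$ of $\rho$ by $\sigma$, and its $k$-th harmonic, $k\ge2$, by $\gamma(k^2-1)$. Let $\Pi$ remove the first harmonic. At fixed mass the variation of $m$ is $n-2\mu\rho_0$. Writing the variation of $\phi$ as $\psi-2\mu\rho_0/\zeta$, we find that $\mathcal A=D_U\mathcal F(0,M_0)$ is given by
\begin{equation}\label{eq:A}
\begin{gathered}
\mathcal A(n,\rho)=\bigl(\Delta n-\mu\Delta\psi+\mu\la\Delta\psi\ra,\ \Pi\partial_r\psi\bigr),\\
(\zeta-\Delta)\psi=n\ \text{ in }B,\qquad \zeta\psi=-\mathcal L\rho\ \text{ on }S .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:flow}
\begin{itemize}
\item[(i)] Near $(0,M_0)$ the map $(\mathcal F,\mathcal V)$ is analytic from $\mathbb E\times\R$ to $L^2(0,1;\X_0\times\mathbb C)$, and hence from $\X_1\times\R$ to $\X_0\times\mathbb C$.
\item[(ii)] The operator $\mathcal A$ with domain $\X_1$ has compact resolvent and generates an analytic semigroup in $\X_0$.
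\item[(iii)] For $(U(0),M)$ near $(0,M_0)$ in $\X\times\R$, equation \eqref{eq:abs} has a unique solution $U\in\mathbb E$, which depends analytically on the data. The map $T(U(0),M)=(U(1),M)$ is $O(2)$-equivariant and analytic with values in $\X_1\times\R$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We write $C_t$ and $L^2_t$ for spaces of functions of $t\in[0,1]$. The space $\mathbb B=C_tH^1(S)\cap L^2_tH^{5/2}(S)$ is a Banach algebra, because
\[
\|gh\|_{H^{5/2}}\le C(\|g\|_{L^\infty}\|h\|_{H^{5/2}}+\|h\|_{L^\infty}\|g\|_{H^{5/2}}).
\]
Both $\Psi'-1$ and $\Psi''$ are bounded linear functions of $U\in\mathbb E$ with values in $\mathbb B$. So the boundary datum in \eqref{eq:ell} is analytic with values in $\mathbb B$. Its harmonic extension $H$ lies in $C_tH^1(B)\cap L^2_tH^3(B)$.

Also $J^{\pm1}$ is analytic with values in $C_tC^1(\bar B)$ and in $C_tH^2(S)$, and $m$ is analytic with values in $C_tH^1(B)$. With Dirichlet conditions we have $\phi=H+(\zeta J-\Delta)^{-1}J(m-\zeta H)$, so $\phi$ is analytic with values in $L^2_tH^3(B)$. Therefore $v$, $W$ and $\Psi'W$ are analytic with values in $L^2_tH^{3/2}(S)$. Finally, $W$ and $\nabla\phi$ lie in $L^2_tL^\infty(B)$, and $\Delta\phi\in L^2_tL^4(B)$. Hence every product in the equation for $m$ is a bounded multilinear map into $L^2_tL^2(B)$.

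(ii) The part of $\Pi\partial_r\psi$ that depends on $\rho$ is a Fourier multiplier. By \eqref{eq:bessel} its symbol is $-\gamma k^3/\zeta+O(k^2)$. The part that depends on $n\in H^2$ lies in $H^{5/2}(S)$, and $\Delta\psi=\zeta\psi-n$ lies in $H^2(B)$. Thus $\mathcal A$ is a relatively compact perturbation of the self-adjoint operator ${\rm diag}(\Delta,-\gamma\zeta^{-1}|\partial_\varphi|^3)$, which proves (ii).

(iii) Generators of analytic semigroups in Hilbert spaces have maximal $L^2$ regularity \cite{dS}. That is, $U\mapsto(\dot U-\mathcal AU,U(0))$ is an isomorphism of $\mathbb E$ onto $L^2(0,1;\X_0)\times\X$. By the implicit function theorem, $\dot U=\lambda\mathcal F(U,M)$ has a unique small solution, analytic in the data and in $\lambda$ near $1$. Any solution with small data has small norm on a short time interval and can be continued by a small solution. This gives uniqueness in $\mathbb E$, and with it equivariance.

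Following Angenent \cite{An}, observe that for $\lambda\le1$ the solution equals $U(\lambda t)$. Differentiating at $\lambda=1$ shows that $t\dot U\in\mathbb E$ depends analytically on the data. Hence so does $U\in H^1(\frac12,1;\X_1)\subset C([\frac12,1];\X_1)$.
\end{proof}

We call an equilibrium \emph{stable} if all data $(U(0),M)$ close enough to it in $\X\times\R$ give global solutions that remain in any prescribed neighborhood of it. Otherwise it is \emph{unstable}. The position $X_c$ is not part of $U$, so this is stability up to shifts. The perturbations need not be symmetric and may change the mass.

\section{Linear stability analysis of steady states}\label{sec:lin}

Let $G=(\zeta-\Delta)^{-1}$ with the Dirichlet condition, so that $0<\zeta G<1$ in $L^2(B)$. We use the form introduced in \cite{BR},
\[
Q[n]=\|\nabla n\|^2-\mu\,(n,(1-\zeta G)n),
\]
with the norm and inner product of $L^2(B)$. For $k\ge0$ let $\mu_k$ be the minimum of $\|\nabla n\|^2/(n,(1-\zeta G)n)$ over nonzero mean-free functions $n=\hat n(r)\cos k\varphi$. It is attained by compactness. On the $k$-th harmonic $Q$ is positive definite exactly when $\mu<\mu_k$.

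\begin{lem}\label{lem:modes}
We have $\mu_1=\mu_c(\zeta)<\mu_k$ for all $k\ne1$. For $k=1$ the minimizers are the multiples of $f(r)\cos\varphi$, where, with $s=\zeta-\mu_c$,
\begin{equation}\label{eq:f}
(s-\Delta_1)f=\zeta r,\qquad f(0)=0,\quad f(1)=1,\quad f'(1)=0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\mu:=\mu_k\le\mu_c$ and put $s=\zeta-\mu$. Then $s>-\lambda_0$ and $\mu\Sigma_1(s)\le1$. Let $n$ be a minimizer and $\psi=Gn$. The Euler-Lagrange equation says that $\partial_rn=0$ on $S$ and that $\Delta(n-\mu\psi)$ is a constant, which vanishes if $k\ge1$. We identify $n$ and $\psi$ with their radial profiles.

Let $k\ge1$. Then $n=\mu\psi-Cr^k$, and so
\[
(s-\Delta_k)\psi=-Cr^k,\qquad\psi(1)=0,\qquad\mu\psi'(1)=kC .
\]
Here $C\ne0$, since $s>-j_{k,1}^2$. Testing with $w_k$ gives $\psi'(1)=C\Sigma_k$, that is, $\mu\Sigma_k(s)=k$. This is impossible for $k\ge2$, because $\mu\Sigma_k\le\mu\Sigma_1\le1$. For $k=1$ it gives $\mu=\mu_c$. Conversely, for $k=1$ and $\mu=C=\mu_c$, these equations have a unique solution, and it satisfies $Q[n]=0$. Hence $\mu_1=\mu_c$. This solution is $\psi=r-f$, $n=-\mu f$.

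Let $k=0$. Then $n'=\mu\psi'-Cr$ and $\mu\psi'(1)=C$. Differentiating $(\zeta-\Delta_0)\psi=n$ yields $(s-\Delta_1)n'=-C\zeta r$ with $n'(1)=0$. Thus $C\neq0$ and $n'=-C\zeta(r-w_1)/s$, understood as a limit if $s=0$. By \eqref{eq:bessel},
\[
\int_0^1r^2n'\,dr=-C\zeta\,\Sigma_1\Sigma_2/4 .
\]
On the other hand, $\la n\ra=0$ and $\psi(1)=0$ give $-\zeta\int_0^1r^2\psi'dr=\zeta\la\psi\ra=2\psi'(1)=2C/\mu$. So the same integral equals $-2C/\zeta-C/4$, and $\zeta\Sigma_1\Sigma_2=1+8/\zeta$. This contradicts
\[
\zeta\Sigma_1\Sigma_2=1-4\Sigma_1+\mu\Sigma_1\Sigma_2\le1-4\Sigma_1+\Sigma_2<1 .\qedhere
\]
\end{proof}

\begin{thm}[linear stability]\label{thm:lin}
\begin{itemize}
\item[(i)] If $\mu<\mu_c$ and $\sigma>0$, all eigenvalues of $\mathcal A$ have negative real part.
\item[(ii)] If $\mu=\mu_c$ and $\sigma>0$, zero is a semisimple eigenvalue, with eigenspace spanned by $(f\cos\varphi,0)$ and $(f\sin\varphi,0)$. All other eigenvalues have negative real part.
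\item[(iii)] If $\mu>\mu_c$ or $\sigma<0$, some eigenvalue has positive real part.
\item[(iv)] If $\mu\le\mu_c$ and $\sigma=0$, then on radial functions zero is an algebraically simple eigenvalue and all other eigenvalues are negative.
\end{itemize}
\end{thm}

\begin{proof}
The operator preserves each angular harmonic. On the first harmonic $\rho=0$, and $\mathcal A$ is the self-adjoint operator with form $-Q$. Lemma \ref{lem:modes} settles this harmonic, and proves (iii) when $\mu>\mu_c$.

Now let $\mu\le\mu_c$ and $k\ne1$. Set $\mathcal H(U)=\mu^{-1}\|n\|^2+\int_S\bar\rho\,\mathcal L\rho$. By \eqref{eq:A}, solutions of $\dot U=\mathcal AU$ satisfy
\[
\tfrac12\dot{\mathcal H}=-\mu^{-1}\|\nabla n\|^2+\|n\|^2-\zeta\re\Bigl((n,\psi)+\int_S\bar\psi\,\partial_r\psi\Bigr).
\]
The last bracket equals $\|\nabla\psi\|^2+\zeta\|\psi\|^2$. The functions $Gn$ and $h=\psi-Gn$ are orthogonal for this quadratic form. Hence
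\begin{equation}\label{eq:energy}
\tfrac12\dot{\mathcal H}=-\mu^{-1}Q[n]-\zeta\bigl(\|\nabla h\|^2+\zeta\|h\|^2\bigr).
\end{equation}
By Lemma \ref{lem:modes}, the right side is negative unless $n=0$ and $\mathcal L\rho=0$. For an eigenvector with eigenvalue $\lambda$ it equals $\re\lambda\cdot\mathcal H(U)$. If $\sigma>0$, then $\mathcal H$ is positive definite, and (i) and (ii) follow.

If $\sigma<0$, the same identity excludes radial eigenvalues on the imaginary axis. The solution starting at $(0,1)$ satisfies $\mathcal H\le2\pi\sigma<0$ for all time, so it does not decay. Thus a radial eigenvalue has positive real part.

If $\sigma=0$, the scalar $\rho$ does not enter $\mathcal AU$ in the radial class. There the operator is triangular, and its $n$-block is self-adjoint with the negative definite form $-Q$. This proves (iv).
\end{proof}

\section{Bifurcation of traveling waves and its direction}\label{sec:bif}

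In this section the steady state is \emph{critical}, meaning that $\mu=\mu_c(\zeta)$ and $\sigma>0$. Put $s=\zeta-\mu$ and $D=w_1'(1)$. By \eqref{eq:bessel} and \eqref{eq:muc}, $D=\zeta/\mu>0$. The function $1+s\Sigma_1(s)$ is increasing and vanishes at $-\lambda_1$, so $s>-\lambda_1$. Since $-\lambda_1>-j_{0,1}^2$, we also have $1+D=1/\Sigma_0<1/\Sigma_1=\mu$.

From \eqref{eq:f} we obtain
\begin{equation}\label{eq:fid}
-\Delta_1f=\zeta r-sf=\mu w_1,\qquad f/r-f'=w_2 .
\end{equation}
Indeed, $\zeta r-sf$ solves the same equation as $w_1$ and equals $\mu$ at $r=1$. Both sides of the last identity, multiplied by $r^2$, have derivative $\mu r^2w_1$. Integration by parts and Lommel's formula $\int_0^1w_2^2\,r\,dr=\frac12(1-\Sigma_2/\Sigma_1)$ then give
\begin{equation}\label{eq:P}
P:=\mu\int_0^1fw_1\,r\,dr=1+\int_0^1w_2^2\,r\,dr=\frac{3-\mu\Sigma_2}2>1 .
\end{equation}
Since $(D-1)\mu\Sigma_2=s\Sigma_2=\mu-4$, it follows that
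\begin{equation}\label{eq:PD}
\mu-1-D=2P-2D(P-1).
\end{equation}

Let $F=f^2$ and $A=\la F\ra$. Let $a,b$ be the solutions, regular at $r=0$, of
\[
(s-\Delta_0)a=F-A,\quad a'(1)=0,\quad\la a\ra=0;\qquad (s-\Delta_2)b=F,\quad b'(1)=0 .
\]
Denote by $[h]=\mu P^{-1}\int_0^1hfw_1\,r\,dr$ the mean with weight $fw_1$, and set
\begin{equation}\label{eq:N}
N=2A-[F]-2\mu[a]-\mu[b].
\end{equation}
These quantities depend only on $\zeta$. Proposition \ref{prop:N} shows that $a(1)$, $b(1)$ and $N$ are positive. Therefore so are the constants
\begin{equation}\label{eq:C}
C_1=\frac{\mu N}8+\frac{\mu^2\zeta(\mu+1-D)\,b(1)}{24\gamma P},\qquad
C_2=\frac{2\zeta(P-1)}P,\qquad
\sigma_*=\frac{\mu\zeta\,a(1)\,C_2}{4C_1}.
\end{equation}

\begin{thm}[bifurcation]\label{thm:bif}
Through every critical steady state passes an analytic curve $V\mapsto(U(V),M(V))\in\X_1\times\R$, $|V|<V_0$, of traveling waves with velocity $(V,0)$. Their mass is even in $V$, and
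\begin{equation}\label{eq:M2}
M(V)=M_0+M_2V^2+O(V^4),\qquad M_2=\pi C_1\,\frac{\sigma-\sigma_*}{\sigma+C_2}.
\end{equation}
Thus the bifurcation is supercritical for $\sigma>\sigma_*$ and subcritical for $0<\sigma<\sigma_*$.
\end{thm}

\begin{proof}
\emph{Existence.} Since $\sigma>0$, the nearby steady states form an analytic curve parametrized by $M$, with $dR/dM<0$. Let $E(M)$ be the top eigenvalue of their linearization on the first harmonic, as in \cite{RB}. By scaling, $E(M)=R^{-2}\mathsf E(M/\pi,\zeta R^2)$, where $\mathsf E(\mu,\zeta)=-\min Q[n]/\|n\|^2$ over $n=\hat n(r)\cos\varphi$. At the critical state $\mathsf E=0$ is simple. For its normalized eigenfunction,
\[
\partial_\mu\mathsf E=(n,(1-\zeta G)n)>0,\qquad\partial_\zeta\mathsf E=-\mu(n,G(1-\zeta G)n)<0 .
\]
Consequently
\begin{equation}\label{eq:trans}
E'(M_0)>0 .
\end{equation}

On functions even in $\varphi$, the operator $\mathcal A$ is Fredholm of index zero, and zero is an algebraically simple eigenvalue. By \eqref{eq:trans} it crosses zero with nonzero speed. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}, which we use in its analytic form \cite[Ch.~8]{BT}. It gives an analytic curve of equilibria, the only nontrivial even ones nearby, with $U=\epsilon(-\mu f\cos\varphi,0)+O(\epsilon^2)$. Rotation by $\pi$ shows that $M$ is even in $\epsilon$. For the tangent vector, $\psi=(r-f)\cos\varphi$ and $\partial_r\psi=\cos\varphi$ on $S$. Hence the velocity is $V=\epsilon+O(\epsilon^2)$, and we take $V$ as the parameter.

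\emph{Second order.} In a traveling wave, $\dv(\nabla m-m\nabla(\phi-Vx))=0$ with zero boundary flux. Testing with $me^{Vx-\phi}$ shows that this function is constant. So in $B$, with $X_c=0$, we can write $m=\mu e^u$ and $\zeta\phi=\zeta(u+V\re\Psi)+\mu+c$ for a constant $c$. The equations become
\begin{gather}
\Delta u=J\bigl(\zeta u+\zeta V\re\Psi+c-\mu(e^u-1)\bigr)\ \text{ in }B,\qquad\partial_ru=0\ \text{ on }S,\label{eq:tw1}\\
\zeta(u+V\re\Psi)+\mu+c=p(|\Omega|)-\gamma\kappa\ \text{ on }S.\label{eq:tw2}
\end{gather}
All unknowns are analytic in $V$. Write $u=\sum u_jV^j$ and $c=\sum c_jV^j$. Then $u_1=-f\cos\varphi$, $c_1=0$ and $\rho=O(V^2)$.

At order $V^2$, equation \eqref{eq:tw1} gives $(s-\Delta)u_2=\mu u_1^2/2-c_2$. Therefore
\[
u_2=\alpha+\tfrac\mu4(a+b\cos2\varphi),\qquad s\alpha=\mu A/4-c_2 .
\]
The $V^2$-coefficient of the mean density $M/|\Omega|$ is $\bar m_2=\mu(\alpha+A/4)=\zeta\alpha+c_2$. Condition \eqref{eq:tw2} now shows that $\rho=V^2(\rho_0+\rho_2\cos2\varphi)+O(V^3)$, where
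\begin{equation}\label{eq:second}
\bar m_2=\frac{M_2}\pi-2\mu\rho_0,\qquad
\sigma\rho_0=-\frac{M_2}\pi-\frac{\mu\zeta\,a(1)}4,\qquad
\rho_2=-\frac{\mu\zeta\,b(1)}{12\gamma}.
\end{equation}

\emph{Third order.} The $V^2$-coefficients of $\Psi$ and $J$ are $\Psi_2=\rho_0z+\rho_2z^3$ and $2\re\Psi_2'$. Since $\Psi_2$ is holomorphic,
\[
\Delta(\Psi_2\cdot\nabla u_1)=2\re\Psi_2'\,\Delta u_1+\Psi_2\cdot\nabla\Delta u_1 .
\]
As $\Delta u_1=su_1+\zeta x$, the function $\tilde u=u_3-\Psi_2\cdot\nabla u_1$ satisfies $(s-\Delta)\tilde u=\mu(u_1u_2+u_1^3/6)-c_3$. Its $\cos\varphi$-coefficient $\hat u(r)$ therefore solves
\begin{equation}\label{eq:third}
(s-\Delta_1)\hat u=-f\Bigl(\bar m_2-\frac\mu8\,(2A-F-2\mu a-\mu b)\Bigr).
\end{equation}
The $V^3$-coefficient of the right side of \eqref{eq:tw2} is linear in that of $\rho$, so it has no first harmonic. Thus the $\cos\varphi$-coefficient of $u_3$ equals $-\rho_0$ at $r=1$, and its derivative vanishes there. The $\cos\varphi$-coefficient of $\Psi_2\cdot\nabla u_1$ is $-(\rho_0r+\rho_2r^3/2)f'+\rho_2r^2f/2$, and $f''(1)=1-\mu$. Hence
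\[
\hat u(1)=-\rho_0-\rho_2/2,\qquad\hat u'(1)=-(\mu-1)(\rho_0+\rho_2/2)-\rho_2 .
\]
We test \eqref{eq:third} with $w_1$, the test function also used in \cite{BKL}:
\[
-\frac P\mu\Bigl(\bar m_2-\frac{\mu N}8\Bigr)=D\hat u(1)-\hat u'(1)=(\mu-1-D)\rho_0+\frac{\mu+1-D}2\rho_2 .
\]
By \eqref{eq:PD} and \eqref{eq:second}, this reads $M_2/\pi=C_1+C_2\rho_0$. Eliminating $\rho_0$ with \eqref{eq:second} gives \eqref{eq:M2}.
\end{proof}

\begin{rem}
For $\zeta=4$ we have $s=0$ and $f=(3r-r^3)/2$, and all the functions above are polynomials. One finds $P=\frac76$, $a(1)=\frac{13}{640}$, $b(1)=\frac{17}{160}$, $N=\frac{2543}{23520}$, and
\[
\sigma_*=\frac{4368\,\gamma}{2543\,\gamma+45696}.
\]
The computations reported in the arXiv version of \cite{SRB} indicate that $M_2>0$ whenever $\sigma>0$. Formula \eqref{eq:M2} shows that this fails for $\sigma<\sigma_*$, an interval of length $O(\gamma)$ for small $\gamma$. The mechanism is visible in \eqref{eq:second}: a moving cell shrinks, and a smaller cell has a smaller critical mass.
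\end{rem}

\section{Nonlinear stability of steady states and traveling waves}\label{sec:nonlin}

Convergence below refers to the norm of $\X_1$. By Proposition \ref{prop:flow}(iii), it follows, with the same rate, from convergence in $\X$ at integer times.

\begin{thm}[steady states]\label{thm:steady}
Consider any steady state, with radius $R$, mass $M_0$ and stiffness $\sigma$ given by \eqref{eq:sigma}.
\begin{itemize}
\item[(i)] If $\sigma>0$ and $M_0<\pi\mu_c(\zeta R^2)$, it is stable. Every solution that starts close to it converges exponentially to the nearby steady state of the same mass, and $X_c(t)$ has a limit.
\item[(ii)] If $\sigma\le0$ or $M_0>\pi\mu_c(\zeta R^2)$, it is unstable.
\item[(iii)] If $\sigma>0$ and $M_0=\pi\mu_c(\zeta R^2)$, it is stable if and only if $M(V)>M_0$ for small $V\ne0$. In particular, it is stable for $\sigma>\sigma_*$ and unstable for $\sigma<\sigma_*$.
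\end{itemize}
\end{thm}

Since $M(V)$ is analytic, we may decrease $V_0$ so that on $(0,V_0)$ the derivative $M'$ is positive, negative, or identically zero.

\begin{thm}[traveling waves]\label{thm:waves}
For a critical steady state and $V_0$ small enough, the wave with speed $V\in(0,V_0)$ is stable if and only if $M'(V)>0$. More precisely, the following holds.
\begin{itemize}
\item[(i)] Let $M'>0$, as is the case for $\sigma>\sigma_*$. Every solution that starts close to the wave converges exponentially to a rotated wave of the branch. The limiting velocity $\mathbf V$ is close to $(V,0)$, the mass of the solution is $M(|\mathbf V|)$, and $X_c(t)-\mathbf Vt$ has a limit.

Moreover, every solution that starts close to the critical state is global. If its mass $M$ is at most $M_0$, it converges to a steady state. If $M>M_0$, it converges exponentially to a wave of nonzero speed, except for data that converge to a steady state. For each $M$, the exceptional data lie on a Lipschitz graph of codimension two in $\X$.
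\item[(ii)] Let $M'<0$, as is the case for $0<\sigma<\sigma_*$. Arbitrarily close to the wave there are data of the same mass whose solutions converge to a steady state.
\end{itemize}
\end{thm}

Part (ii) proves the conjecture of \cite{BR}. For both theorems we apply the following form of the center manifold theorem to the time-one map.

\begin{lem}\label{lem:cm}
Let $T$ be a smooth map near the fixed point $0$ of a Hilbert space $Y$, commuting with an orthogonal group action. Suppose that $L=DT(0)$ has the eigenvalue $1$ with a finite-dimensional spectral subspace $Y_c$, and has spectral radius less than one on the spectral complement $Y_s$. Then there are a map $\tilde T$, equal to $T$ near $0$, an equivariant $C^2$ map $h:Y_c\to Y_s$ with $h(0)=0$ and $Dh(0)=0$, and a number $\theta<1$, with the following properties.

The graph $\mathcal W$ of $h$ is invariant under $\tilde T$ and contains all its fixed points. For every $y=y_c+y_s$ there is $y^*\in\mathcal W$ with
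\begin{equation}\label{eq:track}
\|\tilde T^jy-\tilde T^jy^*\|\le C\theta^j\|y_s-h(y_c)\|,\qquad j\ge0 .
\end{equation}
The points with a given $y^*$ lie on a Lipschitz graph over $Y_s$.
\end{lem}

\begin{proof}
Choose an equivalent norm $|y|=\max(|y_c|,|y_s|)$ in which $|L|_{Y_s}|\le\theta_0<1$ and $|(L|_{Y_c})^{\pm1}|\le1+\ve$, with $\ve$ small. Cut off $T-L$ by a smooth function of the Hilbert norm, so that $\tilde T$ is equivariant and $\tilde T-L$ has Lipschitz constant at most $\ve$. For a sufficiently small cutoff radius, the center manifold theorem for maps (\cite[Section 2]{MM}, \cite[Ch.~V]{Io}) gives a bounded $C^2$ map $h$ with an invariant graph tangent to $Y_c$ and with Lipschitz constant at most one. It is unique, hence equivariant.

The map $g$ induced on $Y_c$ is a homeomorphism, and $g^{-1}$ has Lipschitz constant $1+O(\ve)$. Write $\tilde T^jy=c_j+s_j$ and $d_j=|s_j-h(c_j)|$. Comparing the images of $c_j+s_j$ and $c_j+h(c_j)$, we get
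\[
|c_{j+1}-g(c_j)|\le\ve d_j,\qquad d_{j+1}\le\theta d_j,\qquad\theta=\theta_0+2\ve .
\]
So fixed points lie on $\mathcal W$, and $g^{-j}(c_j)$ converges to some $c^*$. A telescoping sum gives $|c_j-g^j(c^*)|\le C\theta^jd_0$, which proves \eqref{eq:track}.

Finally, the inequality $|y_c-y_c'|>|y_s-y_s'|$ persists under iteration. While it holds, each step multiplies the distance by at least $1-2\ve>\theta$. Hence such points $y,y'$ cannot share the same $y^*$.
\end{proof}

We apply the lemma in $\X\times\R$, with origin at $(0,M_0)$. The derivative of $T$ is triangular, with diagonal blocks $e^{\mathcal A}$ and $1$. The operator $e^{\mathcal A}$ is compact, and its nonzero spectrum consists of the exponentials of the eigenvalues of $\mathcal A$. Since $T$ preserves $M$, we have $Y_s\subset\X\times\{0\}$, and $M$ is one of the coordinates on $\mathcal W$.

We will use two consequences of \eqref{eq:track}. First, a small fixed point that is stable within $\mathcal W$ is stable in the whole space. Indeed, the orbits of nearby $y$ and $y^*$ stay close together, hence in the region where $\tilde T=T$. They have the same mass because their distance tends to zero. Proposition \ref{prop:flow}(iii) controls the times between integers. Second, if a solution converges exponentially to an equilibrium with velocity $\mathbf V$, then $\|\dot X_c-\mathbf V\|_{L^2(j,j+1)}$ decays exponentially by Proposition \ref{prop:flow}(i). So $X_c(t)-\mathbf Vt$ has a limit.

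\begin{proof}[Proof of Theorem \ref{thm:steady}(i) and (ii)]
In case (i), Theorem \ref{thm:lin}(i) gives $\dim Y_c=1$. The steady states are fixed points, so they fill $\mathcal W$ near the origin. The claim follows from \eqref{eq:track}.

If $\sigma<0$ or $\mu>\mu_c$, then $e^{\mathcal A}$ has spectral radius greater than one. A fixed point of a $C^2$ map whose derivative has this property is unstable \cite[Theorem 5.1.5]{He}. We apply this to $T(\cdot,M_0)$.

It remains to treat $\sigma=0$, $\mu\le\mu_c$. Restrict $T$ to radial functions. By Theorem \ref{thm:lin}(iv), each slice $\mathcal W_M$ of constant mass is a curve, on which $T$ is increasing near the origin. Suppose that the steady state is stable, and take $M$ slightly larger than $M_0$. Then a monotone orbit in $\mathcal W_M$ converges to a fixed point of $T$ close to the origin.

The solution through this point is periodic. All its values are fixed points of $T$, so they lie in $\mathcal W_M$. A nonconstant periodic orbit is a simple closed curve and cannot lie in an arc. Hence the fixed point is a radial equilibrium, and its velocity is zero. In the physical variables $m=Ce^\phi$, so $(\zeta-m-\Delta_1)\phi'=0$, with $\phi'=0$ on the boundary. The radius is close to $1$, and $m$ is uniformly close to $\mu<\zeta+\lambda_0$. Therefore $\phi'=0$, and the equilibrium is a steady state of mass $M>M_0$. This is impossible, since $M_0=\max M_{\rm ss}$.
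\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves} and Theorem \ref{thm:steady}(iii)]
By Theorem \ref{thm:lin}(ii), $Y_c$ is spanned by the tangent to the curve of steady states and the vectors with $n=-\mu f(z_1\cos\varphi+z_2\sin\varphi)$, $\rho=0$. Thus $(z,M)\in\R^2\times\R$ are coordinates on $\mathcal W$, and $O(2)$ acts on $z$ in the usual way. Reflections show that each line through $z=0$ is invariant. Near the origin the reduced map is therefore
\[
(z,M)\mapsto(\Gamma(|z|,M)z,\,M).
\]
Here $\Gamma\in C^1$, since $\xi\Gamma(|\xi|,M)$ is an odd $C^2$ function of $\xi$.

The points with $z=0$ are the steady states. The number $\Gamma(0,M)$ is an eigenvalue of $DT$ at such a state. It is close to one, and by equivariance its eigenvector lies in the first harmonic. Hence $\Gamma(0,M)=e^{E(M)}$, and \eqref{eq:trans} gives $\partial_M\Gamma>0$ near the origin.

The waves of Theorem \ref{thm:bif} are fixed points, so they lie on $\mathcal W$. Their coordinate is $z=(\xi(V),0)$, where $\xi$ is analytic and $\xi'(0)=1$. Let $\mathsf M(\xi)$ be the mass as a function of $\xi$. Then $\Gamma(\xi,\mathsf M(\xi))=1$. Consequently the direction of $z$ is preserved, and $\xi=|z|$ evolves by the increasing map
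\begin{equation}\label{eq:1d}
\xi\mapsto\xi+\Gamma_1(\xi,M)\,\xi\,\bigl(M-\mathsf M(\xi)\bigr),
\end{equation}
where $\Gamma_1$ is continuous and positive.

Suppose that $M'>0$. For each small $\xi_1>0$, the interval $[0,\xi_1]$ is invariant if $|M-M_0|<\mathsf M(\xi_1)-M_0$. So the critical state is stable. If $M\le M_0$, all orbits in this interval tend to $0$. If $M>M_0$, all orbits with $\xi>0$ tend monotonically to the unique root of $\mathsf M(\xi)=M$. The multiplier at this root is $1-\Gamma_1\xi\mathsf M'(\xi)\in(0,1)$, so the convergence is exponential. A small interval around the root remains invariant under small changes of $M$. Thus each wave is stable within $\mathcal W$.

By \eqref{eq:track} these statements extend to the whole space. For $M>M_0$, the exceptional data are those for which $y^*$ is the steady state of mass $M$. By Lemma \ref{lem:cm} they lie on a Lipschitz graph over $Y_s$, which has codimension two in $\X$. This proves Theorem \ref{thm:waves}(i).

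Suppose that $M'<0$, and take $M=M(V)$. By \eqref{eq:1d}, every orbit with $0<\xi<\xi(V)$ decreases to $0$. This proves Theorem \ref{thm:waves}(ii), and in particular instability.

Finally, suppose that $M'<0$ or $M'\equiv0$, and take any $M$ slightly above $M_0$. Then every orbit with $\xi>0$ increases until it leaves a fixed neighborhood of the origin. Hence the critical state is unstable, and so are the waves when $M'\equiv0$.
\end{proof}

\appendix
\section{Appendix: the sign of the cubic coefficient}

\begin{prop}\label{prop:N}
For every $\zeta>0$, the numbers $a(1)$, $b(1)$ and $N$ of Section \ref{sec:bif} are positive.
\end{prop}

\begin{proof}
We use $s>-\lambda_1$ as the parameter, so that $\mu=1/\Sigma_1(s)>\lambda_1$.

\emph{Step 1: the profile.} Put
\[
\ell=\frac{rw_2'}{w_2}=\frac1{\Sigma_1(sr^2)}-2,\qquad q=\frac fr=1+\int_r^1\frac{w_2(t)}t\,dt,\qquad y=\frac{w_2}q=1-\frac{rf'}f .
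\]
The function $\ell$ is monotone in $r$ and runs from $2$ to $\mu-2>1$. It is nondecreasing if $s\ge0$ and nonincreasing if $s\le0$. Let $g=\mu fw_1$ and $e=[F]$. From \eqref{eq:fid},
\begin{equation}\label{eq:prof}
ry'=y(\ell+y),\qquad f''=-(\ell+1)\frac{w_2}r<0,\qquad \frac gF=\frac\zeta q-s=\frac{(\ell+2)y}{r^2}.
\end{equation}
Thus $f$, $y$, $y/r$ and $g/F$ increase in $r$, while $f'$ and $q$ decrease. Since $g$ and $F$ both increase, $e>A$.

Since $\ell$ increases with $s$, the quantities $w_2$, $q$, $A$ and $P$ decrease with $s$. Multiply $sf=\zeta r-\mu w_1$ by $f$ and use $\int_0^1qr^3dr=(1+\Sigma_2)/4$. With \eqref{eq:bessel} and \eqref{eq:P}, this gives
\begin{equation}\label{eq:Aform}
A=\tfrac12(1+\Sigma_2)^2+\Sigma_2(\Sigma_2-\Sigma_3).
\end{equation}
The function $a'$ solves $(s-\Delta_1)a'=F'$ with Dirichlet conditions. Since $s>-\lambda_0$ and $s>-\lambda_2$, the maximum principle gives $a'>0$ on $(0,1)$ and $b>0$ on $(0,1]$. Hence $a(1)>0$ and $b(1)>0$.

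We will use the following observation twice. Let $\chi,h>0$ on $(0,1)$ satisfy $(s-\Delta_k)\chi=\varrho\chi$ and $(s-\Delta_k)(h\chi)=\chi$, where $\varrho>0$ and $\varrho'\ge0$. If $Z=r\chi^2h'$ vanishes at both endpoints, then $h'\le0$. Indeed, $Z'/(r\chi^2)=\varrho h-1$, so $(Z'/(r\chi^2))'=\varrho h'+\varrho'h$. This excludes a positive maximum of $Z$.

\emph{Step 2: the bound for $[a]$.} We claim that
\begin{equation}\label{eq:abound}
[a]\le\frac{e-A}{s+\lambda_0}.
\end{equation}
By \eqref{eq:fid}, $\Delta_0F=2f'^2+2q^2-2g$. Differentiating, we find
\[
\frac{(s-\Delta_1)F'}{F'}=\frac\zeta{f'}+\frac{3g}F+\frac{2y^2}{r^2(1-y)} .
\]
Each term is positive and increasing. By the observation, $a'/F'$ is nonincreasing, so $a$ is a concave function of $F$. On the other hand, $g=\zeta rf-sF$ gives $g'/F'=\frac\zeta2(1/f'+1/q)-s$. So $g$ is a strictly convex function of $F$.

We now use a Chebyshev-type argument for convex functions, in the spirit of Lupa\c s' inequality. Let $c=\la g(F-A)\ra/\la(F-A)^2\ra>0$ and $d=g-\la g\ra-c(F-A)$. Then $d$ is strictly convex in $F$ and orthogonal to $1$ and $F$. So it has exactly two zeros, and is negative between them and positive outside. Subtract from $a$ the affine function of $F$ that agrees with it at these zeros. The difference has the opposite sign pattern, so $\la da\ra\le0$. Therefore
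\[
\la ga\ra\le c\la(F-A)a\ra\le\frac{c\la(F-A)^2\ra}{s+\lambda_0}=\frac{\la g\ra(e-A)}{s+\lambda_0},
\]
which is \eqref{eq:abound}.

\emph{Step 3: the bound for $[b]$.} We claim that
\begin{equation}\label{eq:bbound}
[b]\le\frac{\vartheta e}{s+\lambda_2},\qquad\text{where }\vartheta=1\text{ if }s\ge0\text{ and }\vartheta=1.0104\text{ if }s<0 .
\end{equation}
Let $s\ge0$. We have $(s-\Delta_2)F/F=s+\varrho_1$, where $\varrho_1=2y(\ell+4-y)/r^2>0$. By \eqref{eq:prof},
\[
\frac{r\varrho_1'}{\varrho_1}=\ell-2+y+\frac{r\ell'-y(\ell+y)}{\ell+4-y}\ge0 .
\]
Hence $b/F$ is nonincreasing, while $g/F$ is increasing. Chebyshev's inequality with weight $F^2$ gives $\la gb\ra\le\la gF\ra\la bF\ra/\la F^2\ra\le\la gF\ra/(s+\lambda_2)$.

Let $s<0$. Then $w_2/r^2$ is nonincreasing, with a limit $\omega\ge1$ at $r=0$. So $q(0)\le1+\omega/2\le3\omega/2$. The function $g/F$ thus increases from $4\omega/q(0)\ge8/3$ to $\mu<4$. It follows that $\la(g-\frac83F)(g-4F)\ra\le0$, which implies Cassels' inequality
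\[
\la g^2\ra^{1/2}\la F^2\ra^{1/2}\le\frac5{2\sqrt6}\la gF\ra .
\]
The Neumann resolvent $(s-\Delta_2)^{-1}$ lies between $0$ and $(s+\lambda_2)^{-1}$. So it differs from the scalar $\frac12(s+\lambda_2)^{-1}$ by at most that number in norm. Hence
\[
\la gb\ra\le\frac{\la gF\ra+\la g^2\ra^{1/2}\la F^2\ra^{1/2}}{2(s+\lambda_2)}\le\frac{1.0104\,\la gF\ra}{s+\lambda_2}.
\]

\emph{Step 4: the bound for $e$.} If $\ell\le k$ on $[0,1]$ for a real constant $k\ge2$, then
\begin{equation}\label{eq:ebound}
P(1-e)\ge\tau(k):=\frac{12k^2+34k+25}{4(k+1)(k+4)(3k+4)}\ge\frac1{k+7/2}.
\end{equation}
To see this, integrate by parts and take $F$ as the variable:
\[
P(1-e)=\int_0^1(f^3-f)\,\Delta_1f\,r\,dr=\frac12\int_0^1\Bigl(\frac{1-F}{1-y}+(1-3F)(1-y)\Bigr)dF .
\]
The integrand is nondecreasing in $y\in[0,1)$. By \eqref{eq:prof},
\[
\frac{d\log f}{dy}=\frac{1-y}{y(\ell+y)},\qquad f=1\ \text{ at }y=1 .
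\]
The function $f_k=r(1+(1-r^k)/k)$ satisfies the same relations with $\ell\equiv k$. So $f\le f_k$ at equal values of $y$. Equivalently, at equal values of $F$, the value of $y$ for $f$ is at least that for $f_k$. Since $-\Delta_1f_k=(k+2)r^{k-1}$, we obtain
\[
P(1-e)\ge(k+2)\int_0^1(f_k-f_k^3)\,r^k\,dr=\tau(k).
\]
The last inequality in \eqref{eq:ebound} is equivalent to $16k+23.5\ge0$.

Now let $c_a\ge2\mu/(s+\lambda_0)$ and $c_b\ge\vartheta\mu/(s+\lambda_2)$ be any upper bounds. By \eqref{eq:N}, \eqref{eq:abound} and \eqref{eq:bbound},
\begin{equation}\label{eq:Nlow}
N\ge(2+c_a)A-(1+c_a+c_b)e .
\end{equation}

\emph{Step 5: the case $s\ge0$.} Put $\eta=1/\Sigma_2\ge6$, so that $s=\eta(\mu-4)$. We have $1\le\eta-\mu\le2$. The upper bound follows from $\eta-\mu=2+s(\Sigma_3-\Sigma_2)$. For the lower bound, Bessel's equation gives
\[
2s\,\frac{d\mu}{ds}=s-\mu(\mu-4),\qquad 2s\,\frac{d\eta}{ds}=s-\eta(\eta-6).
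\]
The difference $\eta-\mu$ equals $2$ at $s=0$. At a point where it equals $1$, its derivative would be $5/(2s)>0$. So it never reaches $1$.

Thus $P\le1+1/\eta$, and \eqref{eq:ebound} applies with $k=\eta-3$. Together with \eqref{eq:Aform}, this gives
\[
1-e\ge\frac\eta{(\eta+1)(\eta+1/2)}\ge\frac1{\eta+2},\qquad A\ge\frac{(\eta+1)^2}{2\eta^2}.
\]
For $\lambda<4\eta$ the quotient $\mu/(\eta(\mu-4)+\lambda)$ decreases in $\mu\ge4$. Since $\mu\ge\eta-2$, we may take
\[
c_a=\frac{2(\eta-2)}{\eta^2-6\eta+14.6},\qquad c_b=\frac{\eta-2}{\eta^2-6\eta+9.3}.
\]
Then \eqref{eq:Nlow} gives
\[
\frac{\eta^2(\eta+2)}{\eta+1}\,N\ge\bigl(\eta+9.5-\eta^2c_b\bigr)+\Bigl(2\eta-7.5-\frac{c_a}2(\eta^2-3\eta-2)\Bigr).
\]
With $\eta=6+t$, $t\ge0$, the right side equals
\[
\frac{5.5t^2+18.3t+0.15}{\eta^2-6\eta+9.3}+\frac{t^3+3.5t^2+4.2t+1.7}{\eta^2-6\eta+14.6}>0 .
\]

\emph{Step 6: the case $-\lambda_1<s<0$.} At $s=-\lambda_1$ we have $\mu=\lambda_1$ and $\mu\Sigma_2=4-\lambda_1$. Hence $P\le(\lambda_1-1)/2<1.195$ on the whole interval. We may take $k=2$ in \eqref{eq:ebound}, and $\tau(2)=47/240$. This gives $e<0.8362$.

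For $\lambda\le\lambda_0$, the function $(s+\lambda)/\mu=\sum_l2(s+\lambda)/(s+j_{1,l}^2)$ increases in $s$. So on any interval, $c_a$ and $c_b$ may be evaluated at the left endpoint, and $A$ at the right endpoint.

We split the range at $s=-2.7$. At this point $\Sigma_5<\Sigma_1<1/3$, and the recurrence \eqref{eq:bessel} gives successively
\[
9<1/\Sigma_4<10,\qquad7.7<1/\Sigma_3<7.73,\qquad\Sigma_2>0.1769,\qquad\mu<3.523 .
\]
In particular $\Sigma_3<0.1299$, and $A>0.7008$ by \eqref{eq:Aform}. At $s=0$ we have $A=11/16$. Using $\lambda_1<3.39$, $\lambda_0>14.68$ and $\lambda_2>9.328$, we obtain the following admissible values in \eqref{eq:Nlow}:
\[
\begin{array}{c|c|c|c|c|c}
\text{range}&c_a&c_b&A\ge&(2+c_a)A>&(1+c_a+c_b)e<\\\hline
-\lambda_1<s\le-2.7&0.6006&0.5769&0.7008&1.822&1.821\\
-2.7\le s<0&0.5882&0.5371&0.6875&1.779&1.778
\end{array}
\]
In both ranges $N>0$.
\end{proof}

\end{document}
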